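\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Partial Schauder estimates via the heat kernel]
{Partial Schauder estimates via the heat kernel and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the partial Schauder estimate of Dong and Kim for non-divergence form equations. It uses only the weak maximum principle and convolution with the heat kernel in the regular variables. The coefficients may be measurable and degenerate in the other variables. We also derive the companion estimates for divergence form equations and for regularity in time.
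\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the partial Schauder estimate of Dong and Kim \cite{DK11} follows directly from the weak maximum principle.

We begin with some notation. Fix $0<\delta<1$ and $1\le q\le d$, and split a point of $\bR^d$ as $x=(x',x'')$ with $x'\in\bR^q$. Unless we say otherwise, $D^\beta$ and $D^\gamma$ are derivatives in $x'$ only. The Laplacian in $x'$ is denoted by $\Delta'$ and the $L_\infty$ norm by $|\cdot|_0$. Put
\[
[u]_{x',\delta}=\sup_{x'\ne y',\,x''}\frac{|u(x',x'')-u(y',x'')|}{|x'-y'|^\delta},
\qquad
[u]_{x',k+\delta}=\max_{|\beta|=k}\,[D^\beta u]_{x',\delta}.
\]
The principal theorem of \cite{DK11} concerns a uniformly elliptic operator $L=a^{ij}(x'')D_{ij}$ with continuous coefficients. It states that bounded strong solutions of $Lu=f$ in $\bR^d$ satisfy
\begin{equation*}\tag{$*$}\label{PS}
[u]_{x',2+\delta}\le N[f]_{x',\delta},
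\end{equation*}
where $N$ does not depend on the modulus of continuity of the coefficients.

Estimates of this kind go back to Fife \cite{Fife}, who used potential theory. The proof of \eqref{PS} in \cite{DK11} combines methods of Safonov and Trudinger. One solves a Dirichlet problem in every ball and bounds the $x'$-derivatives of its solution by the Krylov--Safonov theory or by Bernstein's method. One then characterizes H\"older spaces by polynomial approximation, absorbs a small multiple of $[u]_{x',2+\delta}$, and finally removes the assumption that this quantity is finite. Tian and Wang \cite{TW} treated continuous coefficients and partially Dini data by another method. Measurable coefficients were reached in \cite{DK15} by adding an approximation argument to the scheme of \cite{DK11}.

Our proof of \eqref{PS} needs no solvability theorem, no interior estimate, no absorption, and no a priori H\"older regularity. Let $\nu$ be the ellipticity constant, and let $u^s$ be the result of running the heat flow in $x'$ for time $s$. The operator $L-\nu\Delta'$ still obeys the maximum principle, while $\Delta'$ acts on $u^s$ as $\partial_s$. Together these two facts give
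\[
-\nu\,\frac{d}{ds}|D^\gamma u^s|_0\le |D^\gamma f^s|_0 .
\]
Integrating this inequality from $s$ to $\infty$ yields \eqref{PS}.

The ingredients have a history. Brandt \cite{Brandt} proved Schauder estimates by the maximum principle, transferring a part of the operator to auxiliary variables and comparing finite differences with barriers. The closest idea to ours is due to Krylov and Priola \cite{KP}. Using the Poisson process, they showed that adding a nonnegative diffusion with coefficients depending only on time to the heat equation does not spoil its Schauder estimates. Bae and Kassmann \cite{BK} similarly factor a nonlocal semigroup into a smoothing part and a contraction. The abstract background is the theorem of Da Prato and Grisvard \cite{DPG} on sums of commuting operators. Maximum principles for Littlewood--Paley pieces are a related tool; Choi and Ryu \cite{CR} recently obtained one for local second-order operators and applied it to time-fractional equations with rough coefficients. The description of H\"older spaces by the heat flow is classical \cite{Taibleson}. None of these results is used below. Our contribution is the direct derivation of the differential inequality above for strong solutions, and the resulting proof.

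The results are stated in Sect.~\ref{sec:m}. Sect.~\ref{sec:n} contains the entire proof of \eqref{PS} and of its parabolic version. The remaining theorems of \cite{DK11} are proved in Sects.~\ref{sec:d} and~\ref{sec:c}. Like \cite{DK11}, Sect.~\ref{sec:d} relies on the H\"older estimates of De Giorgi--Nash--Moser and Krylov--Safonov. The other sections do not.

\section{Main Results}\label{sec:m}

We write $u\in C^{k+\delta}_{x'}$ if the functions $D^\beta u$, $|\beta|\le k$, are bounded and continuous in all variables and $[u]_{x',k+\delta}<\infty$. Coefficients and right-hand sides are always bounded and measurable. Solutions are identified with their continuous representatives.

We start with $Lu=a^{ij}(x'')D_{ij}u$, where $a^{ij}=a^{ji}$. Ellipticity is required only in the $x'$ directions: for some $\nu>0$,
\begin{equation}\label{deg}
a^{ij}\xi^i\xi^j\ge\nu|\xi'|^2\qquad\text{for all }\xi=(\xi',\xi'')\in\bR^d .
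\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{deg}. Let $u\in W^2_{d,loc}(\bR^d)$ be bounded and satisfy $Lu=f$ a.e., where $[f]_{x',\delta}<\infty$. Then $u\in C^{2+\delta}_{x'}$ and
\[
[u]_{x',2+\delta}\le N(q,\delta)\,\nu^{-1}[f]_{x',\delta}.
\]
\end{theorem}

This contains the principal theorem of \cite{DK11}, its degenerate variant described there, and the whole-space extension to measurable coefficients in \cite{DK15}.

Next let $Pu=u_t-a^{ij}(t,x'')D_{ij}u$, where $a^{ij}=a^{ji}$. For functions on $\bR^{d+1}$, the supremum defining $[\,\cdot\,]_{x',\delta}$ is taken over $t$ as well. A strong solution is a function in $W^{1,2}_{d+1,loc}(\bR^{d+1})$ that satisfies the equation a.e.

\begin{theorem}\label{thm2}
Assume \eqref{deg}. The conclusions of Theorem~\ref{thm1} hold for every bounded strong solution of $Pu=f$ in $\bR^{d+1}$ with $[f]_{x',\delta}<\infty$.
\end{theorem}

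For the other results we assume uniform ellipticity:
\begin{equation}\label{unif}
a^{ij}\xi^i\xi^j\ge\nu|\xi|^2,\qquad |a^{ij}|\le\nu^{-1}.
\end{equation}
The divergence form operators are
\[
\cL u=D_i(a^{ij}(x'')D_ju),\qquad \cP u=u_t-D_i(a^{ij}(t,x'')D_ju),
\]
and their coefficients need not be symmetric. Weak solutions belong locally to $W^1_2$ in the elliptic case and to the energy class $V_2$ of \cite{LSU} in the parabolic case. In these equations $f$ is vector valued.

\begin{theorem}\label{thm3}
Assume \eqref{unif}. Let $u$ be a bounded weak solution of $\cL u=\dv f$ in $\bR^d$ or of $\cP u=\dv f$ in $\bR^{d+1}$, where $[f]_{x',\delta}<\infty$. Then $u\in C^{1+\delta}_{x'}$ and
\[
[u]_{x',1+\delta}\le N(d,q,\delta,\nu)[f]_{x',\delta}.
\]
\end{theorem}

Finally, we count time among the regular variables. Write $z=(t,x)$, $z'=(t,x')$, and $\rho(z)=|t|^{1/2}+|x|$, and define $\rho(z')$ likewise. Put
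\begin{align*}
[u]_{z',\delta/2,\delta}&=\sup_{z_1'\ne z_2',\,x''}\frac{|u(z_1',x'')-u(z_2',x'')|}{\rho(z_1'-z_2')^\delta},\\
[u]_{z',(1+\delta)/2,1+\delta}&=[D_{x'}u]_{z',\delta/2,\delta}+\sup_{t_1\ne t_2,\,x}\frac{|u(t_1,x)-u(t_2,x)|}{|t_1-t_2|^{(1+\delta)/2}},\\
[u]_{z',(2+\delta)/2,2+\delta}&=[D^2_{x'}u]_{z',\delta/2,\delta}+[u_t]_{z',\delta/2,\delta}.
\end{align*}
For $k=1,2$, we write $u\in C^{(k+\delta)/2,k+\delta}_{z'}$ if the corresponding semi-norm is finite and $u$, its $x'$-derivatives up to order $k$, and (when $k=2$) $u_t$ are bounded and continuous.

\begin{theorem}\label{thm4}
Assume \eqref{unif}, $a^{ij}=a^{ij}(x'')$, and $[f]_{z',\delta/2,\delta}<\infty$. Let $u$ be either a bounded strong solution of $Pu=f$ in $\bR^{d+1}$, with $k=2$, or a bounded weak solution of $\cP u=\dv f$ in $\bR^{d+1}$, with $k=1$. Then $u\in C^{(k+\delta)/2,k+\delta}_{z'}$ and
\[
[u]_{z',(k+\delta)/2,k+\delta}\le N(d,q,\delta,\nu)[f]_{z',\delta/2,\delta}.
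\]
\end{theorem}

These four statements cover the six theorems of \cite[Sect.~2]{DK11}.

\section{The proofs: Non-divergence form}\label{sec:n}

For $\phi\in L_1(\bR^q)$ and a bounded function $v$, put
\[
\phi*v(x)=\int_{\bR^q}\phi(y)\,v(x'-y,x'')\,dy .
\]
Let $\Gamma_s(y)=(4\pi s)^{-q/2}e^{-|y|^2/4s}$ and $v^s=\Gamma_s*v$, so that $\partial_sv^s=\Delta'v^s$. For $\gamma\ne0$, the kernel $D^\gamma\Gamma_s$ has integral zero, and scaling gives
\begin{equation}\label{heat}
|D^\gamma v^s|_0\le Ns^{-|\gamma|/2}|v|_0,\qquad
|D^\gamma v^s|_0\le Ns^{(\delta-|\gamma|)/2}[v]_{x',\delta},
\end{equation}
with $N=N(q,\gamma,\delta)$.

The one fact we need about elliptic operators is the maximum principle for strong solutions \cite{Bony,Lions}. Let $b=(b^{ij})$ be bounded, measurable, symmetric, and nonnegative definite. If $w\in W^2_{d,loc}$ has a local maximum at $x_0$, then
\[
\operatorname*{ess\,lim\,inf}_{x\to x_0}\,b^{ij}D_{ij}w\le0 .
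\]
It has the following familiar consequence.

\begin{lemma}\label{lem:mp}
For such $b$ and every bounded $v\in W^2_{d,loc}(\bR^d)$, we have $|v|_0\le|v-b^{ij}D_{ij}v|_0$.
\end{lemma}

\begin{proof}
Let $g=v-b^{ij}D_{ij}v$ and $\epsilon>0$. The continuous function $w=v-\epsilon|x|^2$ attains its maximum at some point $x_0$, and $b^{ij}D_{ij}w=v-g-2\epsilon\tr b$. Hence
\[
\sup w\le v(x_0)\le|g|_0+2\epsilon|\tr b|_0 .
\]
Let $\epsilon\to0$, and repeat the argument for $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: the maximum principle.} Let $\phi\in C_c^\infty(\bR^q)$ and $h>0$. The function $v=\phi*u$ is bounded and belongs to $W^2_{d,loc}$. It satisfies $Lv=\phi*f$, because the coefficients do not depend on $x'$. By \eqref{deg}, the operator $h(\nu^{-1}L-\Delta')$ has a nonnegative definite coefficient matrix. Lemma~\ref{lem:mp} for this operator gives
\begin{equation}\label{key}
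|\phi*u|_0\le|(\phi+h\Delta\phi)*u|_0+h\nu^{-1}|\phi*f|_0 .
\end{equation}
Since $u$ and $f$ are bounded, each term is continuous in $\phi$ for the norm of $W^2_1(\bR^q)$. So \eqref{key} holds for all Schwartz functions $\phi$.

\emph{Step 2: integration in $s$.} Fix $\gamma$ with $|\gamma|=3$ or $4$, and put
\[
\phi_s=D^\gamma\Gamma_s,\qquad m(s)=|\phi_s*u|_0=|D^\gamma u^s|_0 .
\]
The map $s\mapsto\phi_s$ is continuously differentiable into $L_1$, with derivative $\Delta\phi_s$. Hence $m$ is locally Lipschitz on $(0,\infty)$, and $\phi_s+h\Delta\phi_s=\phi_{s+h}+o(h)$ in $L_1$. Taking $\phi=\phi_s$ in \eqref{key}, we get
\[
m(s)\le m(s+h)+o(h)+h\nu^{-1}|D^\gamma f^s|_0 .
\]
By \eqref{heat}, it follows that
\[
-m'(s)\le N\nu^{-1}s^{(\delta-|\gamma|)/2}[f]_{x',\delta}\quad\text{a.e.},\qquad m(\infty)=0 .
\]
The exponent is less than $-1$, so we may integrate from $s$ to $\infty$. With $K=N\nu^{-1}[f]_{x',\delta}$, the result is
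\begin{equation}\label{decay}
|D^\gamma u^s|_0\le Ks^{(2+\delta-|\gamma|)/2},\qquad |\gamma|=3,4,\quad s>0 .
\end{equation}

\emph{Step 3: the limit $s\to0$.} For $|\beta|=1,2$, the heat equation and \eqref{decay} give
\[
|\partial_sD^\beta u^s|_0=|\Delta'D^\beta u^s|_0\le qKs^{(\delta-|\beta|)/2},
\]
which is integrable at $s=0$. Thus the bounded continuous functions $D^\beta u^s$ converge uniformly as $s\to0$. Since $u^s\to u$ pointwise, the derivatives $D^\beta u$ exist and equal these limits. For $|\beta|=2$ we also obtain $|D^\beta u-D^\beta u^s|_0\le NKs^{\delta/2}$. Using \eqref{decay} with $|\gamma|=3$, we find
\[
|D^\beta u(x',x'')-D^\beta u(y',x'')|\le NKs^{\delta/2}+NKs^{(\delta-1)/2}|x'-y'| .
\]
The choice $s=|x'-y'|^2$ completes the proof.
\end{proof}

\begin{remark}
The estimate of \cite{DK11} for coefficients depending on $x'$ follows in the same way. Suppose that $[a^{ij}]_{x',\delta}\le A$ and that $D^2u$ is bounded. Then
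\[
|L(\phi*u)-\phi*f|_0\le N(d)A|D^2u|_0\int_{\bR^q}|\phi(y)|\,|y|^\delta\,dy .
\]
For $\phi=\phi_s$ the integral equals $Ns^{(\delta-|\gamma|)/2}$. Hence the proof goes through with $[f]_{x',\delta}+N(d)A|D^2u|_0$ in place of $[f]_{x',\delta}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We need only the parabolic form of Lemma~\ref{lem:mp}. For $b=b(t,x)$ as above, $\lambda>0$, and bounded $v\in W^{1,2}_{d+1,loc}(\bR^{d+1})$, it reads
\begin{equation}\label{pmp}
|v|_0\le|v+\lambda(v_t-b^{ij}D_{ij}v)|_0 .
\end{equation}
Indeed, take $v=\phi*u$, $\lambda=h/\nu$, and $b^{ij}D_{ij}=a^{ij}D_{ij}-\nu\Delta'$. Then \eqref{pmp} gives \eqref{key}, and Steps 2 and 3 apply unchanged.

Inequality \eqref{pmp} is proved like Lemma~\ref{lem:mp}, with $w=v-\epsilon(|x|^2+\sqrt{1+t^2})$. One uses the fact that
\[
\operatorname*{ess\,lim\,sup}_{z\to z_0}\,(w_t-b^{ij}D_{ij}w)\ge0
\]
at a maximum point $z_0=(t_0,x_0)$ of $w$. Since $b$ may degenerate, we recall how this fact follows from the Aleksandrov--Krylov maximum principle \cite{Kr76,Tso}, \cite[Chapter VII]{Lieberman}. Let $Q=(t_0-r^2,t_0)\times B_r(x_0)$, and let $c$ be a bounded, symmetric, uniformly positive definite matrix function. If $W\in W^{1,2}_{d+1}(Q)$ and $W\le0$ on the parabolic boundary, that principle states that
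\[
\sup_QW\le N(d,r)\,\big\|(\det c)^{-1/(d+1)}(W_t-c^{ij}D_{ij}W)^+\big\|_{L_{d+1}(Q)} .
\]
Suppose that $w_t-b^{ij}D_{ij}w\le-\theta<0$ a.e.\ in some such $Q$. For small $\mu>0$, the function
\[
W=w-w(z_0)+\mu(r^2-|x-x_0|^2+t-t_0)
\]
satisfies $W_t-b^{ij}D_{ij}W\le0$ in $Q$ and $W\le0$ on the parabolic boundary. Taking $c=b+\eta I$, we get $\mu r^2=W(z_0)\le N\eta^{1/(d+1)}\|\Delta W\|_{L_{d+1}(Q)}$. This is false for small $\eta>0$.
\end{proof}

\section{The proofs: Divergence form and regularity in time}\label{sec:d}

We prove Theorems~\ref{thm3} and~\ref{thm4} together. A solution of $\cL u=\dv f$ is a time-independent solution of $\cP u=-\dv f$, so it is enough to consider parabolic equations.

For Theorem~\ref{thm3} we keep the notation of Sect.~\ref{sec:n} and put $k=1$ and $F=[f]_{x',\delta}$. For Theorem~\ref{thm4} we put $F=[f]_{z',\delta/2,\delta}$ and make three changes:
\begin{itemize}
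\item convolutions are taken in $z'$;
\item $\Gamma_s$ is multiplied by $(4\pi s^2)^{-1/2}e^{-t^2/4s^2}$;
\item $D^\gamma$ may contain $D_t$, which counts twice in $|\gamma|$.
\end{itemize}
Then \eqref{heat} holds with $[v]_{z',\delta/2,\delta}$ in place of $[v]_{x',\delta}$, and
\begin{equation}\label{flow}
\partial_sv^s=(\Delta'+2sD_t^2)v^s .
\end{equation}
We write the formulas for Theorem~\ref{thm4}. For Theorem~\ref{thm3}, omit all derivatives and increments in $t$.

The first lemma is Step 3 in this notation.

\begin{lemma}\label{lem:rec}
Let $k\in\{1,2\}$, and let $u$ be bounded and continuous. Suppose that
\begin{equation}\label{decay2}
|D^\gamma u^s|_0\le Ks^{(k+\delta-|\gamma|)/2},\qquad k<|\gamma|\le k+4,\quad s>0 .
\end{equation}
Then $u\in C^{(k+\delta)/2,k+\delta}_{z'}$ (respectively, $u\in C^{k+\delta}_{x'}$), and its semi-norm is at most $N(q,\delta)K$.
\end{lemma}

\begin{proof}
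Let $|\beta|=k-1$ or $k$. By \eqref{flow} and \eqref{decay2},
\[
|\partial_sD^\beta u^s|_0\le NKs^{(k+\delta-|\beta|)/2-1}.
\]
As in Step 3, $D^\beta u$ exists, is bounded and continuous, and satisfies
\[
|D^\beta u-D^\beta u^s|_0\le NKs^{(k+\delta-|\beta|)/2}.
\]
If $|\beta|=k$ and $s=\rho(z_1'-z_2')^2$, it follows that
\begin{multline*}
|D^\beta u(z_1',x'')-D^\beta u(z_2',x'')|\\
\le NKs^{\delta/2}+s^{1/2}|D_{x'}D^\beta u^s|_0+s|D_tD^\beta u^s|_0\le NKs^{\delta/2}.
\end{multline*}
If $k=1$, the case $\beta=0$ also gives
\[
|u(t+s,x)-u(t,x)|\le2|u-u^s|_0+s|D_tu^s|_0\le NKs^{(1+\delta)/2}.\qedhere
\]
\end{proof}

In place of the maximum principle we use the following standard estimate. Assume \eqref{unif}, and let $g$ be bounded. Let $v$ be a bounded strong solution of $Pv=g$ in $\bR^{d+1}$, with $k=2$, or a bounded weak solution of $\cP v=\dv g$ in $\bR^{d+1}$, with $k=1$. Then for all $z_1,z_2$ and $R>0$,
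\begin{equation}\label{holder}
|v(z_1)-v(z_2)|\le N\Big(\frac{\rho(z_1-z_2)}{R}\Big)^{\alpha}\big(|v|_0+R^k|g|_0\big),
\end{equation}
where $N$ and $\alpha\in(0,1)$ depend only on $d$ and $\nu$. For $\rho(z_1-z_2)<R/2$, this is the scaled interior H\"older estimate of Krylov--Safonov \cite{KS}, \cite[Chapter VII]{Lieberman} or of De Giorgi--Nash--Moser \cite[Chapter III, \S10]{LSU}. For larger distances it is trivial.

\begin{proof}[Proof of Theorems~\ref{thm3} and~\ref{thm4}]
By \eqref{holder}, $u$ is continuous. So it suffices to prove \eqref{decay2} with $K=NF$.

Convolution with $\phi\in C_c^\infty$ commutes with the equation. Hence \eqref{holder} holds for $v=\phi*u$ and $g=\phi*f$, and by approximation it holds for this pair whenever $\phi\in L_1$. Fix $\gamma$ as in \eqref{decay2}, and put
\[
V(s)=D^\gamma u^s,\qquad \sigma=\frac{|\gamma|-k-\delta}{2}>0,\qquad M=\sup_{s>0}s^\sigma|V(s)|_0 .
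\]
We must show that $M\le NF$.

We may assume that $D^\gamma u$ is bounded. Indeed, we can convolve $u$ and $f$ with a nonnegative compactly supported mollifier in the regular variables. This does not increase $F$, and $V(s)$ converges uniformly as the mollifier shrinks. Now $|V(s)|_0$ is bounded near $s=0$ and is $O(s^{-|\gamma|/2})$ at infinity, so $M<\infty$.

Write $\Gamma_s=\Lambda_s*\Gamma_{s/2}$, where $\Lambda_s$ is the product of the heat kernels in $x'$ at time $s/2$ and in $t$ at time $3s^2/4$. By \eqref{flow},
\[
\partial_sV(s)=\psi_s*V(s/2),\qquad\psi_s=(\Delta'+2sD_t^2)\Lambda_s .
\]
We have $\int\psi_s=0$, and $\int|\psi_s|\rho^\alpha=Ns^{\alpha/2-1}$ by scaling. Apply \eqref{holder} to $V(s/2)$ with $R=\kappa\sqrt s$, where $\kappa\ge1$. Together with \eqref{heat}, this gives
\begin{align*}
|\partial_sV(s)|_0&\le Ns^{-1}\kappa^{-\alpha}\big(|V(s/2)|_0+\kappa^ks^{k/2}|D^\gamma f^{s/2}|_0\big)\\
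&\le Ns^{-1-\sigma}\big(\kappa^{-\alpha}M+\kappa^kF\big),
\end{align*}
with $N$ independent of $\kappa$. Integrating from $s$ to $\infty$, where $V$ vanishes, we obtain
\[
M\le N\kappa^{-\alpha}M+N\kappa^kF .
\]
Choosing $\kappa$ so that $N\kappa^{-\alpha}\le1/2$ finishes the proof.
\end{proof}

\section{Coefficients depending only on time}\label{sec:c}

When the coefficients do not depend on $x$, we may run the heat flow in all the space variables. This recovers the last estimate of \cite{DK11}. Its time-independent case is Fife's estimate for second-order equations with constant coefficients. We omit the subscript $z'$ from spaces and semi-norms when they are taken in all variables.

\begin{theorem}
Let $a^{ij}=a^{ij}(t)$ be symmetric and satisfy \eqref{unif}. Let $u\in W^{1,2}_{2,loc}(\bR^{d+1})$ be a bounded solution of $Pu=f$, where $[f]_{x',\delta}<\infty$. Then for $l\le q$ we have $D_lu\in C^{(1+\delta)/2,1+\delta}$ and
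\[
[D_lu]_{(1+\delta)/2,1+\delta}\le N(d,q,\delta,\nu)[f]_{x',\delta}.
\]
\end{theorem}

\begin{proof}
Use the notation of Sect.~\ref{sec:n}, but with convolutions and multi-indices in all of $x$. For $\phi\in C_c^\infty(\bR^d)$, the function $v=\phi*u$ has bounded derivatives in $x$, and $v_t$ is bounded by the equation. So \eqref{pmp} applies and gives \eqref{key}.

If $D^\gamma$ contains $D_l$, then $D^\gamma\Gamma_s$ has integral zero in $x'$ for each fixed $x''$. Hence $|D^\gamma f^s|_0\le Ns^{(\delta-|\gamma|)/2}[f]_{x',\delta}$. Put $U^s=D_lu^s$ and $K=N[f]_{x',\delta}$. Step 2 gives
\[
|D_x^nU^s|_0\le Ks^{(1+\delta-n)/2},\qquad n=2,3 .
\]
The equations $\partial_sU^s=\Delta U^s$ and $D_tU^s=a^{ij}D_{ij}U^s+D_lf^s$ then imply
\[
|\partial_sD_x^nU^s|_0+|D_tD_x^nU^s|_0\le NKs^{(\delta-1-n)/2},\qquad n=0,1 .
\]
In particular, $U^s$ and $D_xU^s$ are continuous and converge uniformly as $s\to0$. The limit of $U^s$ is $D_lu$, as one sees in the sense of distributions. The last two displays are the only bounds used in the proof of Lemma~\ref{lem:rec} for $k=1$. That proof, with $x$ in place of $x'$, therefore gives the assertion.
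\end{proof}

\end{document}
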